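\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}\newcommand{\mL}{\mathcal{L}}\newcommand{\mP}{\mathcal{P}}
\newcommand{\mI}{\mathcal{I}}\newcommand{\mO}{\mathcal{O}}\newcommand{\hh}{\mathfrak{h}}
\newcommand{\w}{\omega}\newcommand{\La}{\Lambda}\newcommand{\e}{\mathrm{e}}\newcommand{\dd}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}\newcommand{\OD}{^{\mathrm{OD}}}\newcommand{\sH}{\sigma^{\mathrm H}}
\newcommand{\wF}{\omega^{\mathrm F}}\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
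\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Two Integer Labels for the Many-Body Phases\\ of the Hofstadter Butterfly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a gap-labeling theorem for interacting Hofstadter-like fermion systems with magnetic field $b$, chemical potential $\mu$ and coupling $\lambda$. It holds on every connected open set of parameters that carries a weak*-continuous family of periodic gapped ground states and contains one point with $\lambda=0$. On such a set there are integers $m_0,m_1$ such that the Hall conductivity is $m_1/2\pi$ and the particle density is $m_0-m_1b/2\pi$. This removes the assumptions on the form of the states and on the shape of the region from a theorem of Marcelli, Miyao, Monaco, Teufel and Wesle, and it adds the second label. The main step is to show that continuity alone forces the states to follow the quasi-adiabatic flow. This includes the direction of varying $b$, where the generator grows linearly in space and automorphic equivalence was an open problem. We also prove that at weak coupling the infinite system has exactly one ground state.
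\end{abstract}

\section{Introduction}

Each wing of the Hofstadter butterfly \cite{Hof,OA} carries two integers. When the chemical potential $\mu$ lies in a gap of the one-body Hamiltonian $\hh^b$, the Hall conductivity $\sH$ and the density $\bar n$ satisfy
\begin{equation}\label{labels}
2\pi\sH=m_1,\qquad \bar n=m_0-m_1\frac{b}{2\pi},
\end{equation}
with $m_0,m_1\in\Z$ constant on the wing \cite{Wan,TKNN,Str,DAZ,CMM}. The integer $m_1$ is the color, and the second identity is the integrated St\v reda formula. (Its sign reflects the orientation of the Peierls phases used below.) We ask how far these labels extend when an interaction $\lambda V^b$ is switched on.

Marcelli, Miyao, Monaco, Teufel and Wesle \cite{MMMTW} constructed locally unique gapped ground states near every gapped point of the plane $\lambda=0$, for all real $b$. They also proved the first identity in \eqref{labels} on uniformly gapped regions subject to two conditions. The states must be those obtained from the Fermi state by quasi-adiabatic continuation in $\lambda$, and with each point $(b,\mu,\lambda)$ the region must contain the segment joining it to $(b,\mu,0)$. These conditions reduce the problem to the non-interacting plane, but they are not part of the notion of a phase. The second fails already when $V^b$ is the number operator, so that $\lambda$ merely shifts $\mu$. Whether states at different $b$ are connected by a quasi-adiabatic flow is left open in \cite[Remark 2.4]{MMMTW}.

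We remove both conditions and answer this question. Consider a weak*-continuous family of periodic gapped ground states on a connected open set that meets the plane $\lambda=0$. We show that
\begin{itemize}
\item[(i)] the family is differentiable, it is determined by the Hamiltonians, and any two of its states are connected by a quasi-adiabatic flow whose generator grows at most linearly in space;
\item[(ii)] both identities in \eqref{labels} hold on the whole set, with constant integers $m_0,m_1$.
\end{itemize}
Thus wings with different labels cannot be joined by a gapped region, however strong the interaction, even if they have the same color. We also show that the weakly interacting ground state of \cite{MMMTW} is the only ground state of the infinite system.

There are two difficulties. First, the infinite-volume theorems on automorphic equivalence \cite{MO,BTW} assume that the states are differentiable, with a derivative controlled by a decay norm. Continuity gives no such control on large boxes. We obtain it by an induction on length scales. The induction uses a \emph{gluing property}, which says roughly that a state agreeing with the ground state on two sets agrees with it on their union. Second, this property has to be carried along changes of $b$, where the generator is unbounded. We do so by regauging the flow on horizontal strips.

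Let us comment on the literature. Quasi-adiabatic continuation goes back to \cite{HW,BMNS}. Integer quantization of the many-body Hall conductance is known on tori under a gap and uniqueness assumption \cite{HM}, at weak coupling \cite{GMP}, and for invertible states \cite{KS}. Drouot \cite{Dr} proves rationality for spin systems with finitely many anyon types. A many-body Diophantine relation between density and Hall conductance at a fixed rational flux on a torus was found in \cite{LRO} and proved under spectral assumptions in \cite{BBDF}. In our setting no invertibility or anyonic condition is assumed at the interacting points, and the flux is a real variable. Uniqueness of the ground state for weak perturbations of product systems is due to Yarotsky \cite{Yar}.

Dynamics with linearly growing generators was constructed by Teufel, Wesle and Wessel \cite{TWW}, with the present application in mind. They assume a strictly linear light cone, which is not provided by the bounds of \cite{TW} for fermions with super-polynomially decaying interactions. Linear light cones for power-law spin interactions were obtained in \cite{KuS,Tran}, see also \cite{RSK}, by adding the interaction scale by scale. We use that idea to give a short proof of the version needed here.

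\paragraph{Structure of the paper.}
Section~\ref{sec:MR} contains the model and the results. Theorems~\ref{thm:unique}, \ref{thm:flow} and~\ref{thm:label} are proved in Sections~\ref{sec:unique}, \ref{sec:flow} and~\ref{sec:label}. Appendix~\ref{app:basic} collects notation and quoted estimates, and Appendix~\ref{app:LR} proves the light-cone bound.

\section{Model and results}\label{sec:MR}

We work on the CAR algebra $\mA$ over $\ell^2(\Z^2,\C^r)$. The decay norms $\|\cdot\|_{\nu,x}$, the algebra $\mA_\infty$, chains $\Phi=(\Phi_x)$ and their derivations $\mL_\Phi$ are defined in Appendix~\ref{app:basic}.

\subsection{Interacting Hofstadter-like Hamiltonians}

The model is that of \cite{MMMTW}. Let $h:\Z^2\to\C^{r\times r}$ decay exponentially, with $h(-z)=h(z)^*$. The one-body Hamiltonian and the magnetic translations are
\[
\hh^b(x,y):=\e^{\i b(x_2+y_2)(x_1-y_1)/2}\,h(x-y),\qquad T^b_x\,a_{y,j}:=\e^{-\i by_1x_2}a_{y+x,j}.
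\]
Let $v^b$ be self-adjoint, gauge-invariant and exponentially localized. We assume that $b\mapsto v^b$ is twice continuously differentiable in all decay norms, as is the case for density-density interactions; see Remark~\ref{rem:cont} for merely continuous $v^b$. For $p=(b,\mu,\lambda)$ the Hamiltonian $H_p$ is the chain
\[
H_{p,x}:=T^b_xH_{p,0},\qquad
H_{p,0}:=\tfrac12\sum_y\big(a_0^*\,\hh^b(0,y)\,a_y+\text{h.c.}\big)-\mu n_0+\lambda v^b .
\]
A state $\w$ is a \emph{ground state} of $H_p$ if $\w(A^*\mL_{H_p}A)\ge0$ for all local $A$. It is a \emph{locally unique gapped ground state} with gap $g>0$ if
\begin{equation}\label{gap}
\w(A^*\mL_{H_p}A)\ge g\big(\w(A^*A)-|\w(A)|^2\big)\qquad\text{for all local }A .
\end{equation}

Given $g$, choose a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-g,g)$. Put $W(t):=\operatorname{sgn}(t)\int_{|t|}^\infty w$ and
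\[
\tau_t:=\e^{\i t\mL_{H_p}},\qquad DA:=\int w(t)\,\tau_tA\,\dd t,\qquad \mI A:=\int W(t)\,\tau_tA\,\dd t .
\]
A polynomially bounded real function $\chi$ on $\Z^2$ is identified with the chain $(\chi(y)n_y)_y$. Its off-diagonal part is the chain $\chi\OD_x:=\i\,\mI\mL_\chi H_{p,x}$. The functions $1$ and $y_j$ give the number operator $N$ and the position operators $X_j$. For a $T^b$-invariant state $\w$ satisfying \eqref{gap}, set
\begin{equation}\label{sigma}
\bar n:=\w(n_0),\qquad \sH:=\i\sum_x\w\big([(X_2\OD)_x,(X_1\OD)_0]\big).
\end{equation}
This $\sH$ is the double commutator per unit volume used in \cite{MMMTW}. By \cite{WMMMT} it depends only on the state, and it is the coefficient in the macroscopic Ohm's law.

\subsection{Main results}

\begin{definition}\label{def:region}
A \textbf{gapped region} is a non-empty connected open set $\mP\subset\R^3$ with states $(\w_p)_{p\in\mP}$ such that:
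\begin{itemize}
\item[(i)] $\w_p$ is a $T^b$-invariant locally unique gapped ground state of $H_p$, with a gap that can be chosen uniformly on compact subsets of $\mP$;
\item[(ii)] $p\mapsto\w_p(A)$ is continuous for every $A\in\mA$.
\end{itemize}
\end{definition}

Compared with \cite[Definition 2.1]{MMMTW}, the gap need only be locally uniform. We have also included periodicity, which is presupposed in \eqref{sigma} and which the states in the theorems of \cite{MMMTW} have.

Along a line segment $p(s)$, $s\in[0,1]$, write $\w_s:=\w_{p(s)}$ and denote $s$-derivatives by a dot. We fix one $g$ for the segment and define the quasi-adiabatic generator
\[
K_x(s):=-\mI\big(\dot H_{p(s),x}\big).
\]
It is bounded if $\dot b=0$, and it grows at most like $|x_2|$ in general.

For $\mu\notin\sigma(\hh^b)$ let $P$ be the Fermi projection and $\wF$ the quasi-free state with $\wF(a^*(f)a(f'))=\langle f',Pf\rangle$. Let $\widehat\w_p:=\wF\circ\alpha_p$, where $\alpha_p$ is the flow of $K$ along the segment from $(b,\mu,0)$ to $p$. We quote \cite[Theorem 2.2]{MMMTW}: if $\mu_0\notin\sigma(\hh^{b_0})$, there is $g>0$ such that $\widehat\w_p$, defined with this $g$, satisfies \eqref{gap} for all $p$ near $(b_0,\mu_0,0)$. Our first result excludes all other ground states, periodic or not, gapped or not.

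\begin{theorem}\label{thm:unique}
Let $\mu_0\notin\sigma(\hh^{b_0})$. For all $p$ in a neighborhood of $(b_0,\mu_0,0)$, the state $\widehat\w_p$ is the only ground state of $H_p$.
\end{theorem}

For states $\varphi,\varphi'$ and $Z\subset\Z^2$, let $d_Z(\varphi,\varphi')$ be the norm of $\varphi-\varphi'$ on $\mA_Z$. Following \cite{KS}, we call an even state $\w$ \emph{invertible} if $\w\otimes\tilde\w=\w^0\circ\beta$. Here $\tilde\w$ is an even state of a second fermion system on $\Z^2$, $\w^0$ is a product of pure even one-site states, and $\beta$ is a flow generated by a bounded chain.

\begin{theorem}\label{thm:flow}
Let $(\mP,(\w_p))$ be a gapped region that satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $\mP$ meets the plane $\lambda=0$, or more generally one of the states $\w_p$ is invertible.
\item[(b)] On each compact subset there are $C,k,\theta>0$ such that $d_{\La_R}(\w_p,\w_{p'})\le CR^k|p-p'|^\theta$ for all $R\ge1$.
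\end{itemize}
Then along every segment in $\mP$ the \textbf{flow equation}
\begin{equation}\label{flow}
\w_t(A)-\w_s(A)=\int_s^t\w_u\big(\i\mL_{K(u)}A\big)\,\dd u,\qquad A\in\mA_\infty,
\end{equation}
holds, and $K$ generates a cocycle of automorphisms with $\w_t=\w_s\circ\alpha_{s,t}$. If $\mP$ meets the plane $\lambda=0$, no other family of states makes $\mP$ a gapped region.
\end{theorem}

Our main result is the gap-labeling theorem.

\begin{theorem}\label{thm:label}
On a gapped region satisfying (a) or (b) there are constants $m_0,m_1\in\R$ such that
\[
2\pi\sH_p=m_1,\qquad \bar n_p=m_0-m_1\frac b{2\pi}\qquad\text{for all }p=(b,\mu,\lambda)\in\mP .
\]
On every gapped region that meets the plane $\lambda=0$, both $m_0$ and $m_1$ are integers.
\end{theorem}

These results give a phase diagram that involves no choice of states. Let $\mathcal U$ be the open set of parameters near which $H_p$ has exactly one ground state, and this state satisfies \eqref{gap} with a common $g$.

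\begin{corollary}
The set $\mathcal U$ contains all points $(b,\mu,0)$ with $\mu\notin\sigma(\hh^b)$. On each connected component of $\mathcal U$ containing such a point, \eqref{labels} holds with constant integers $m_0,m_1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:unique}. Magnetic translations map ground states to ground states. Weak* limit points of $\w_{p'}$ as $p'\to p$ are ground states of $H_p$, since $\mL_{H_{p'}}A\to\mL_{H_p}A$ for local $A$. So uniqueness implies periodicity and continuity, and Theorem~\ref{thm:label} applies.
\end{proof}

\begin{remark}\label{rem:cont}
In \cite{MMMTW} the map $b\mapsto v^b$ is only continuous. Our proofs treat one segment at a time, and they do not differentiate $v^b$ on segments with constant $b$ or with $\lambda\equiv0$. The regions of \cite[Theorem 2.3]{MMMTW} are connected by such segments. Hence \eqref{labels} holds on them, and Theorem~\ref{thm:unique} holds, also for continuous $v^b$.
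\end{remark}

\begin{remark}
Away from weak coupling the gap is a hypothesis, as in \cite{MMMTW}. Condition (b) is weaker than the differentiability assumed in \cite{BTW}, and it is meant for regions without invertible states, such as fractional phases. For these we do not prove that (b) follows from continuity, nor that $m_0,m_1$ are rational.
\end{remark}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Fix a compact neighborhood of $(b_0,\mu_0)$ on which $\mu\notin\sigma(\hh^b)$. By the Combes--Thomas estimate, the resolvent of $\hh^b$ on contours around the two parts of the spectrum has an exponentially decaying kernel. Hence so has $P$, and with $\mathfrak k:=|\hh^b-\mu|$ we have
\begin{equation}\label{CT}
\|\e^{-t\mathfrak k}(x,y)\|\le C\e^{-ct-c\|x-y\|},\qquad t\ge0 .
\end{equation}
All constants are uniform on this neighborhood. We begin with the doubling construction for free fermions, see \cite{Has}.

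\begin{lemma}\label{lem:double}
The state $\wF$ is invertible.
\end{lemma}

\begin{proof}
On two copies of the one-body space put
\[
U:=\begin{pmatrix}P&P^\perp\\P^\perp&P\end{pmatrix}=\e^{\i\pi\Pi},\qquad
\Pi:=\frac12\begin{pmatrix}P^\perp&-P^\perp\\-P^\perp&P^\perp\end{pmatrix}.
\]
Then $U^2=1$ and $U(1\oplus0)U=P\oplus P^\perp$. The automorphism $\beta:a(f)\mapsto a(Uf)$ is generated by the bounded chain $\pi\,\dd\Gamma(\Pi)$. Let $\tilde\w$ be the quasi-free state of $P^\perp$. Let $\w^0$ be the product state with the first copy filled and the second empty. Then $\wF\otimes\tilde\w=\w^0\circ\beta$.
\end{proof}

For a state $\psi$ write $|O|_\psi:=\psi(O^*O)^{1/2}$. Let $B(f)$ stand for either $a(P^\perp f)$ or $a^*(Pf)$. Let $m(\psi)\le1$ be the supremum of $|B(e)|_\psi$ over both choices and over all canonical basis vectors $e$. The operators $B(f)$ are the annihilators of the Fock state $\wF$, so $m(\psi)=0$ implies $\psi=\wF$. The next lemma is a version of the vacuum expansion used by De Roeck and Salmhofer \cite{DRS}.

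\begin{lemma}\label{lem:ann}
If $O\in\mA_\infty$ and $|O|_{\wF}=0$, then $|O|_\psi\le C\,m(\psi)\|O\|_{3,x}$ for all states $\psi$ and all $x$.
\end{lemma}

\begin{proof}
The product state $\psi\otimes\tilde\w$ exists because $\tilde\w$ is even \cite{AM}. Put $\Psi:=(\psi\otimes\tilde\w)\circ\beta^{-1}$ and $O':=\beta O$. Then $|O|_\psi=|O'|_\Psi$, $|O'|_{\w^0}=0$ and $\|O'\|_{3,x}\le C\|O\|_{3,x}$.

The annihilators $a^*(e\oplus0)$ and $a(0\oplus e)$ of $\w^0$ are mapped by $\beta^{-1}$ to $B(e)$ plus an annihilator of $\tilde\w$. Therefore the projection $\Pi_k$ onto $\w^0$ in $B_k(x)$ satisfies $\Psi(1-\Pi_k)\le2r(2k+1)^2m(\psi)^2$.

Set $O_k:=(\E_{B_k(x)}O')(1-\Pi_k)$ and $O_{-1}:=0$. We have
\[
\|(\E_{B_k(x)}O')\Pi_k\|=|\E_{B_k(x)}O'|_{\w^0}\le\|\E_{B_k(x)}O'-O'\|,
\]
and so $\|O'-O_k\|\le2(1+k)^{-3}\|O'\|_{3,x}$. Since $(O_k-O_{k-1})\Pi_k=0$,
\[
|O'|_\Psi\le\sum_{k\ge0}\|O_k-O_{k-1}\|\,\Psi(1-\Pi_k)^{1/2}\le C\,m(\psi)\|O'\|_{3,x}.\qedhere
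\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\varphi$ be a ground state of $H_p$. Put $\psi:=\varphi\circ\alpha_p^{-1}$, $m:=m(\psi)$ and
\[
\mL':=\alpha_p\mL_{H_p}\alpha_p^{-1}=\mL_{H_{(b,\mu,0)}}+\mathcal R .
\]
Then $\psi(A^*\mL'A)\ge0$ on $\mA_\infty$. The generator of $\alpha_p$ is a bounded chain of size $\mO(|\lambda|)$. Thus \eqref{der} and \eqref{dyn} give $\|\mathcal RA\|_{3,x}\le C|\lambda|\,\|A\|_{\nu,x}$ for some $\nu$.

We have $\mL_{H_{(b,\mu,0)}}B(f)=-B(\mathfrak kf)$. The state $\wF\circ\alpha_p$ is stationary for $H_p$, so $|B(e)|_{\wF}=0$ implies $|\mL'B(e)|_{\wF}=0$. Hence $|\mathcal RB(e)|_{\wF}=0$, and Lemma~\ref{lem:ann} gives $|\mathcal RB(e)|_\psi\le C|\lambda|m$.

Let $f_t:=\e^{-t\mathfrak k}e$. Expanding $f_t$ in the basis and using \eqref{CT}, we find
\[
|B(f_t)|_\psi\le Cm\e^{-ct},\qquad |\mathcal RB(f_t)|_\psi\le C|\lambda|m\e^{-ct}.
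\]
The ground state inequality for $A=B(f_t)$ now yields
\[
-\frac{\dd}{\dd t}|B(f_t)|_\psi^2=2\operatorname{Re}\psi\big(B(f_t)^*B(\mathfrak kf_t)\big)
\le2\big|\psi\big(B(f_t)^*\mathcal RB(f_t)\big)\big|\le C|\lambda|m^2\e^{-2ct}.
\]
Integrate over $t\ge0$ and take the supremum over $e$ and both choices of $B$. This gives $m^2\le C|\lambda|m^2$. For small $|\lambda|$ it follows that $m=0$, that is, $\varphi=\widehat\w_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

Fix a segment in $\mP$ and write $H_x$ for $H_{p(s),x}$. Constants may depend on the segment but not on the point $s$. The symbol $\mO(R^{-\infty})$ denotes a quantity bounded by $C_NR^{-N}$ for every $N$. The proof has three parts.
\begin{enumerate}
\item Two gapped states that are close on a large box satisfy the flow equation to first order (Section~\ref{ss:compare}).
\item The gluing property at one point implies the flow equation on a short interval (Sections~\ref{ss:glue} and~\ref{ss:open}).
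\item The flow equation transports the gluing property over intervals of fixed length (Section~\ref{ss:closed}).
\end{enumerate}
We use the following bound, which is proved in Appendix~\ref{app:LR}.

\begin{lemma}\label{lem:LR}
Let $\alpha_{s,t}$ be generated by a chain with $\|\Phi_x(t)\|_{\nu,x}\le JC_\nu$ for all $\nu,x,t$. There is $\vv$ such that for all finite $Z$, all $A\in\mA_Z$ and all $\rho\ge\max\{1,\vv J|t-s|\}$,
\[
\|(1-\E_{Z^\rho})\alpha_{s,t}A\|\le|Z|\,\|A\|\,\mO(\rho^{-\infty}).
\]
The velocity $\vv$ and the constants depend only on $r$ and $(C_\nu)$. They are unchanged if finitely many even on-site terms of arbitrary size are added to $\Phi$.
\end{lemma}

Splitting the time integral at $|t|=\rho/(\vv J)$, we get the same bound for $DA$, for all $\rho\ge1$.

We record three identities. In the GNS representation of $\w=\w_s$, the gap and the choice of $w$ give $\pi(DA)\Omega=\w(A)\Omega$. Applying this also to $A^*$, we obtain
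\begin{equation}\label{sharp}
\w(Y^*Y)=\w(YY^*)=0\qquad\text{for }Y=DA-\w(A).
\end{equation}
In particular $\w([Dn_y,A])=0$. Since $W'=\delta-w$, we have $n_y-Dn_y=\i\sum_x\mI[n_y,H_x]$. Multiplying by $\chi(y)$ and summing gives
\begin{equation}\label{gauge}
\w(\mL_\chi A)=\w(\mL_{\chi\OD}A),\qquad A\in\mA_\infty .
\end{equation}
Finally $T^b_x=T^0_x\,\e^{\i bx_2\mL_{X_1}}$. As $H_0$ is gauge-invariant, $\dot H_x=T^b_x\dot H_0+\i\dot b\,x_2\mL_{X_1}H_x$, and therefore
\begin{equation}\label{Ksplit}
K_x=k_x-\dot b\,x_2\,(X_1\OD)_x,\qquad k_x:=-T^b_x\mI\dot H_0 .
\end{equation}
Both $k$ and $X_1\OD$ are bounded, periodic and gauge-invariant.

\subsection{Comparing two gapped states}\label{ss:compare}

\begin{lemma}\label{lem:compare}
There are $C,\nu$ with the following property. Let $B$ be a box with $d:=d_B(\w_s,\w_{s'})\le1$, and let $A\in\mA_\infty$. Put $\eta:=|s'-s|$ and $\varepsilon:=\|(1-\E_B)D_sA\|+\|(1-\E_B)D_{s'}A\|$. Then
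\begin{align}
|\w_{s'}(A)-\w_s(A)|&\le C\eta\|A\|_{\nu,0}+2\varepsilon,\label{first}\\
\big|\w_{s'}(A)-\w_s(A)-(s'-s)\,\w_s(\i\mL_{K(s)}A)\big|&\le C\eta(\eta+\sqrt d)\|A\|_{\nu,0}+3\varepsilon.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi,\Xi'$ be the density matrices of $\w_s,\w_{s'}$ on the matrix algebra $\mA_B$. Define $F(O):=\tr(\Xi'^{1/2}O\,\Xi^{1/2})$. The Cauchy--Schwarz inequality gives
\[
|F(O)|^2\le\min\{\w_s(O^*O),\w_{s'}(OO^*)\}.
\]
The Powers--St{\o}rmer inequality \cite{PS}, $\|\Xi^{1/2}-\Xi'^{1/2}\|_2^2\le\|\Xi-\Xi'\|_1=d$, gives
\[
|F(O)-\w_s(O)|\le\sqrt d\,\|O\|,\qquad 1-d/2\le F(1)\le1 .
\]
Apply the first bound to $\E_BD_sA-\w_s(A)$ and to $\E_BD_{s'}A-\w_{s'}(A)$, and use \eqref{sharp}. With $\Delta:=D_{s'}A-D_sA$ we obtain
\[
\big|F(1)\big(\w_{s'}(A)-\w_s(A)\big)-F(\E_B\Delta)\big|\le\varepsilon .
\]
It follows that $|\w_{s'}(A)-\w_s(A)|\le2\|\Delta\|+2\varepsilon$. Since $\|\Delta-\E_B\Delta\|\le\varepsilon$, we then get
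\[
|\w_{s'}(A)-\w_s(A)-\w_s(\Delta)|\le2\sqrt d\,\|\Delta\|+3\varepsilon .
\]
By \eqref{smooth}, $\|\Delta\|\le C\eta\|A\|_{\nu,0}$ and $\|\Delta-(s'-s)\dot D_sA\|\le C\eta^2\|A\|_{\nu,0}$. Finally, Duhamel's formula, the stationarity of $\w_s$ and the oddness of $W$ give
\[
\w_s(\dot D_sA)=\int\dd t\,w(t)\int_0^t\dd u\,\w_s(\i\mL_{\dot H}\tau_uA)=\w_s(\i\mL_{\dot H}\mI A)=\w_s(\i\mL_{K(s)}A).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:holder}
Let $I\subset[0,1]$ be an interval and $\theta>0$. Suppose that for each $s\in I$ we have $d_{\La_R}(\w_s,\w_{s'})\to0$ as $s'\to s$ in $I$, where $R=|s'-s|^{-\theta}$. Then \eqref{flow} holds on $I$.
\end{corollary}

\begin{proof}
For local $A$ and $B=\La_R$ we have $\varepsilon=\mO(R^{-\infty})=o(\eta)$. So \eqref{second} shows that $\w_s(A)$ has the derivative $\w_s(\i\mL_{K(s)}A)$, which is continuous in $s$. The integrated identity extends to $\mA_\infty$ by \eqref{der}.
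\end{proof}

This proves \eqref{flow} under condition (b). We turn to condition (a).

\subsection{The gluing property}\label{ss:glue}

The next definition is modeled on the union lemma for quantum codes, see \cite{BPT}.

\begin{definition}
An even state $\w$ is \textbf{gluing} if for every $L$, all $\ell\ge1$, all $X,Y\subset\La_{L\ell}$ and all even states $\varphi,\varphi'$,
\begin{equation}\label{glue}
d_{X\cup Y}(\varphi,\varphi')\le d_{Y^\ell}(\varphi,\varphi')+C\big(d_{X^\ell}(\varphi,\w)+d_{X^\ell}(\varphi',\w)\big)^{1/2}+\mO(\ell^{-\infty}),
\end{equation}
with constants depending only on $\w$ and $L$.
\end{definition}

Consider parity-preserving automorphisms $\beta$, possibly depending on $\ell$. We say that $\beta$ has \emph{range} $\delta$ if, for every $L$, all $Z\subset\La_{L\ell}$ and all states $\varphi,\varphi'$,
\begin{equation}\label{range}
d_Z(\varphi\circ\beta^{\pm1},\varphi'\circ\beta^{\pm1})\le d_{Z^\delta}(\varphi,\varphi')+\mO(\ell^{-\infty}).
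\end{equation}
By Lemma~\ref{lem:LR}, a flow has range $\delta=\ell/100$ as soon as $\vv J|t-s|\le\delta$.

\begin{lemma}\label{lem:transfer}
Let $\w$ be gluing and let $\beta$ have range $\delta=\ell/100$. Let $\w'$ be a state and $X,Y\subset\La_{L\ell}$, with $d_{X^{3\delta}}(\w',\w\circ\beta)=\mO(\ell^{-\infty})$. Then \eqref{glue} holds for $\w'$ and these sets, with $X^{3\delta},Y^{3\delta}$ in place of $X^\ell,Y^\ell$.
\end{lemma}

\begin{proof}
Put $\psi:=\varphi\circ\beta^{-1}$ and $\psi':=\varphi'\circ\beta^{-1}$. Use \eqref{range}, then \eqref{glue} for $\w$ at scale $\delta$, then \eqref{range} again. Up to errors $\mO(\ell^{-\infty})$,
\begin{align*}
d_{X\cup Y}(\varphi,\varphi')&\le d_{X^\delta\cup Y^\delta}(\psi,\psi')
\le d_{Y^{2\delta}}(\psi,\psi')+C\big(d_{X^{2\delta}}(\psi,\w)+d_{X^{2\delta}}(\psi',\w)\big)^{1/2}\\
&\le d_{Y^{3\delta}}(\varphi,\varphi')+C\big(d_{X^{3\delta}}(\varphi,\w\circ\beta)+d_{X^{3\delta}}(\varphi',\w\circ\beta)\big)^{1/2}.
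\end{align*}
By assumption we may replace $\w\circ\beta$ by $\w'$.
\end{proof}

\begin{lemma}\label{lem:inv}
Invertible states are gluing.
\end{lemma}

\begin{proof}
Consider first a product state $\w^0$, and let $\Pi\in\mA_X$ be the projection onto it. Then $\varphi(1-\Pi)\le d_X(\varphi,\w^0)$. For even states it suffices to test even $A\in\mA_{X\cup Y}$ with $\|A\|\le1$. For these, $\Pi A\Pi=\Pi A'$ with $A'\in\mA_{Y\setminus X}$ and $\|A'\|\le1$. By Cauchy--Schwarz,
\[
|\varphi(A)-\varphi(A')|\le3\,\varphi(1-\Pi)^{1/2},
\]
and likewise for $\varphi'$. So $\w^0$ is gluing. A fixed flow $\beta$ has range $\ell/100$ for large $\ell$. Hence $\w\otimes\tilde\w=\w^0\circ\beta$ is gluing by Lemma~\ref{lem:transfer}. Apply this to $\varphi\otimes\tilde\w$ and $\varphi'\otimes\tilde\w$, and note that tensoring even states with $\tilde\w$ preserves the distances $d_Z$.
\end{proof}

\subsection{From gluing to the flow equation}\label{ss:open}

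Let $K^R:=\sum_{x\in\La_{20R}}K_x$ and let $\alpha^R_{s,t}$ be its flow. By \eqref{Ksplit} and \eqref{smooth}, $\|K^R\|\le CR^3$ and $\|\dot K^R\|\le CR^4$. Lemma~\ref{lem:LR} applies with $J=R$. So there is $h_0\in(0,1]$, independent of $R$, such that its bound holds for $\alpha^R_{s,t}$ whenever $|t-s|\le h_0$ and $\rho\ge R/100$.

\begin{proposition}\label{prop:open}
If $s_0<1$ and $\w_{s_0}$ is gluing, then \eqref{flow} holds on $[s_0,s_0+h]$ for some $h>0$.
\end{proposition}

\begin{proof}
We may take $s_0=0$. For $h\le h_0$ consider the statement
\[
(\mathrm H_R)\qquad d_{\La_R}(\w_s,\w_{s'})\le\tfrac12\quad\text{for all }s,s'\in[0,h]\text{ with }\eta:=|s-s'|\le R^{-5}.
\]
We show that for large $R$ it implies
\begin{equation}\label{boot}
d_{\La_{2R}}(\w_s,\w_{s'})\le CR^3\eta+\mO(R^{-\infty})\qquad\text{for all }s,s'\in[0,h],
\end{equation}
with constants independent of $h$. All observables below have norm at most one.

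\emph{Step 1: a first-order estimate at every position.} Let $x\in\La_{3R}$ and $\eta\le R^{-5}$. Let $b,b'$ be the fields at $s,s'$. For $A\in\mA_{\La_R}$, periodicity of the two states gives
\[
(\w_{s'}-\w_s)(T^b_xA)=\w_{s'}\big(\e^{\i(b-b')x_2\mL_{X_1}}A\big)-\w_s(A).
\]
Hence $d_{B_R(x)}(\w_s,\w_{s'})\le\frac12+CR^4\eta\le1$. Now \eqref{first} with $B=B_R(x)$ gives
\[
d_{B_{R/2}(x)}(\w_s,\w_{s'})\le CR^\nu\eta+\mO(R^{-\infty}).
\]
Insert this in \eqref{second} with $B=B_{R/2}(x)$. For $A\in\mA_{B_{R/4}(x)}$ we obtain
\begin{equation}\label{step1}
\big|\w_{s'}(A)-\w_s(A)-(s'-s)\,\w_s(\i\mL_{K(s)}A)\big|\le CR^{2\nu}\eta^{3/2}+\mO(R^{-\infty}).
\end{equation}

\emph{Step 2: integration on small boxes.} Let $A\in\mA_{B_{R/8}(x)}$ and $A_s:=\alpha^R_{s,0}A$. Then $A_{s'}$ differs by $\mO(R^{-\infty})$ from $\hat A:=\E_{B_{R/4}(x)}A_{s'}$. By \eqref{far} and the bound on $\|K^R\|$,
\[
\|\mL_{K(s)}\hat A-\mL_{K^R(s)}A_{s'}\|=\mO(R^{-\infty}).
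\]
Moreover $A_s=\alpha^R_{s,s'}A_{s'}=A_{s'}+(s'-s)\,\i\mL_{K^R(s)}A_{s'}+\mO(R^6\eta^2)$. Applying \eqref{step1} to $\hat A$, the first-order terms cancel, and for some fixed $c$,
\[
|\w_{s'}(A_{s'})-\w_s(A_s)|\le CR^c\eta^{3/2}+\mO(R^{-\infty}).
\]
Given $t\in[0,h]$ and $N\ge5$, divide $[0,t]$ into $\lceil R^N\rceil$ equal steps. Summing gives $|\w_t(A_t)-\w_0(A)|\le C_NR^{c-N/2}$. Since $N$ is arbitrary, the state $\psi_t:=\w_t\circ\alpha^R_{t,0}$ satisfies
\begin{equation}\label{small}
d_{B_{R/8}(x)}(\psi_t,\w_0)=\mO(R^{-\infty})\qquad\text{uniformly in }x\in\La_{3R},\ t\in[0,h].
\end{equation}

\emph{Step 3: gluing.} Cover $\La_{3R}$ by $n$ boxes $B_{R/16}(x)$ with $x\in\La_{3R}$, where $n$ does not depend on $R$. Apply \eqref{glue} $n$ times, with $\varphi=\psi_t$, $\varphi'=\w=\w_0$ and $\ell=R/(16n)$. Each time let $X$ be one of the boxes and $Y$ the union of the remaining ones, enlarged as in the previous applications. No box grows beyond radius $R/8$, so \eqref{small} gives $d_{\La_{3R}}(\psi_t,\w_0)=\mO(R^{-\infty})$. By \eqref{range},
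\[
d_{\La_{2R}}(\w_t,\w_0\circ\alpha^R_{0,t})=\mO(R^{-\infty}).
\]
Since $\|\alpha^R_{0,s}-\alpha^R_{0,s'}\|\le CR^3\eta$, this proves \eqref{boot}.

\emph{Step 4: induction.} By \eqref{boot} there is $R_0$, independent of $h$, such that $(\mathrm H_R)$ implies $(\mathrm H_{2R})$ for all $R\ge R_0$. The algebra $\mA_{\La_{R_0}}$ is finite-dimensional. By weak* continuity we can therefore choose $h$ so small that $(\mathrm H_{R_0})$ holds. Then \eqref{boot} holds for all $R=2^jR_0$, and by monotonicity of $d_{\La_R}$ for all large $R$. Corollary~\ref{cor:holder} applies with $\theta=1/4$.
\end{proof}

\subsection{From the flow equation to gluing}\label{ss:closed}

\begin{proposition}\label{prop:closed}
There is $h_1>0$, depending only on the segment, with the following property. If \eqref{flow} holds on $[s,t]$ with $t-s\le h_1$, and $\w_s$ is gluing, then $\w_t$ is gluing.
\end{proposition}

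\begin{proof}
Fix $L$, let $\ell$ be large and put $\delta:=\ell/100$. For $j\in\{0,1\}$ let $\zeta_j(x_2)$ be a point of $j\ell+2\ell\Z$ nearest to $x_2$. The two families of strips
\[
S_j:=\{x\in\Z^2:|x_2-\zeta_j(x_2)|\le\ell/2\}
\]
cover $\Z^2$. Fix $j$, write $\zeta=\zeta_j$, and let $\chi(y):=y_1\zeta(y_2)$. By \eqref{gauge}, we may replace $K$ in \eqref{flow} by $K':=K+\dot b\,\chi\OD-\dot b\,\chi$. By \eqref{Ksplit}, $K'_x=\tilde K_x+E_x$ with
\[
\tilde K_x:=k_x-\dot b\,\big(x_2-\zeta(x_2)\big)(X_1\OD)_x-\dot b\,\chi(x)n_x,\qquad
E_x:=\i\dot b\,\mI\mL_{\chi-\zeta(x_2)X_1}H_x .
\]
Let $\beta_{u,u'}$ be the flow of the terms $\tilde K_x$ with $x\in\La_{(L+2)\ell}$. The last summand of $\tilde K_x$ is on-site and $|x_2-\zeta(x_2)|\le\ell$. So Lemma~\ref{lem:LR} applies with $J=\ell$ and with $(C_\nu)$ independent of $\ell$ and $L$. Choose $h_1$ with $\vv h_1\le1/100$. Then $\beta_{u,t}$ has range $\delta$ for all $u\in[s,t]$.

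Let $Z:=S_j^{10\delta}\cap\La_{(L+1)\ell}$ and $A\in\mA_Z$ with $\|A\|\le1$. The flow equation gives
\[
\frac{\dd}{\dd u}\,\w_u(\beta_{u,t}A)=\i\sum_x\w_u\big([E'_x,\beta_{u,t}A]\big),
\]
where $E'_x=E_x$ for $x\in\La_{(L+2)\ell}$ and $E'_x=K'_x$ otherwise. If $\dist(x,Z)\le10\delta$, then $x\in\La_{(L+2)\ell}$ and the function $\chi-\zeta(x_2)X_1$ vanishes on $B_{\ell/4}(x)$. Hence $\|E'_x\|=\mO(\ell^{-\infty})$ for these $x$. For all other $x$ we have $\|E'_x\|_{\nu,x}\le C_\nu(\ell+\|x\|)^2$, and these terms contribute $\mO(\ell^{-\infty})$ in total by \eqref{far} and Lemma~\ref{lem:LR}. Therefore
\[
d_Z(\w_t,\w_s\circ\beta_{s,t})=\mO(\ell^{-\infty}).
\]

By Lemma~\ref{lem:transfer}, $\w_t$ satisfies \eqref{glue} with $3\delta$-neighborhoods for all $X,Y\subset\La_{L\ell+3\delta}$ such that $X\subset S_j^{3\delta}$. This holds for both values of $j$. For general $X,Y\subset\La_{L\ell}$ put $X_j:=X\cap S_j$. Apply the inequality first to the pair $(X_0,X_1\cup Y)$ and then to $(X_1^{3\delta},Y^{3\delta})$. Since $6\delta\le\ell$, this gives \eqref{glue} for $\w_t$.
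\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

Suppose that $(b,\mu,0)\in\mP$. The state at this point is gauge-invariant, so it vanishes on $a(f)$ and $a^*(f)$. Adding \eqref{gap} for these two operators gives $g\|f\|\le2\|(\hh^b-\mu)f\|$ for all finitely supported $f$. Thus $\mu\notin\sigma(\hh^b)$. By Theorem~\ref{thm:unique} the state is $\wF$, which is invertible by Lemma~\ref{lem:double}. So in either case of (a), some state of the region is gluing, by Lemma~\ref{lem:inv}.

Take a segment starting at a gluing state, and let $s_*$ be the supremum of those $t$ for which \eqref{flow} holds on $[0,t]$. By continuity it holds on $[0,s_*]$. Finitely many applications of Proposition~\ref{prop:closed} show that $\w_{s_*}$ is gluing. Proposition~\ref{prop:open} then forces $s_*=1$. Any two points of $\mP$ are joined by a polygon. Hence all states are gluing and \eqref{flow} holds on every segment.

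We construct the cocycle by truncation, as in \cite{TWW}. Let $|t-s|\le h_0$ and let $A$ be local. By Lemma~\ref{lem:LR} and \eqref{far},
\[
\sup_{u\text{ between }s,t}\ \sum_{x\notin\La_{20R}}\big\|[K_x(u),\alpha^R_{u,t}A]\big\|=\mO(R^{-\infty}).
\]
By Duhamel's formula this quantity bounds $\|\alpha^{R+1}_{s,t}A-\alpha^R_{s,t}A\|$. By \eqref{flow} it also bounds $|\w_t(A)-\w_s(\alpha^R_{s,t}A)|$. So $\alpha^R_{s,t}$ and its inverse converge strongly, and the limit is an automorphism $\alpha_{s,t}$ with $\w_t=\w_s\circ\alpha_{s,t}$. By composition this extends to all $s,t$. The cocycle identity and the equation $\alpha_{s,t}A=A+\int_s^t\alpha_{s,u}\,\i\mL_{K(u)}A\,\dd u$ pass to the limit.

Finally, $\alpha$ depends only on the Hamiltonians and on $w$, and on each segment we may use the same $w$ for two given families. Two families agree at a point with $\lambda=0$, so they agree on all of $\mP$.\qed

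\section{Proof of Theorem \ref{thm:label}}\label{sec:label}

We work on a segment, suppress $s$, and write $\dot\w(A)=\w(\i\mL_KA)$. By \eqref{der} this is a continuous functional on $\mA_\infty$. By \eqref{gauge},
\begin{equation}\label{sigma2}
\sH=\i\,\w\big(\mL_{X_2}(X_1\OD)_0\big).
\end{equation}

\subsection{The Hall conductivity is constant}

We pass to the switch-function formula of \cite{KS}. Let $Q_j(y):=1_{y_j\ge0}$ and $q_j:=Q_j\OD$. On gauge-invariant observables $Q_j$ and $Q_j-N$ define the same derivation, and one of the two vanishes on the side of the line $y_j=0$ that contains a given point $x$. With \eqref{comm} and \eqref{smooth} this gives, for all $\nu,m$,
\[
\|q_{j,x}\|_{\nu,x}\le C\langle x_j\rangle^{-m},\qquad
\|\dot q_{j,x}\|_{\nu,x}\le C\langle x\rangle\langle x_j\rangle^{-m},\qquad
\|\mL_{Q_{3-j}}q_{j,x}\|_{\nu,x}\le C\langle x\rangle^{-m}.
\]
Hence the sums
\[
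G:=\sum_{x,y}[q_{2,x},q_{1,y}],\qquad G_1:=\sum_y\mL_{Q_2}q_{1,y},\qquad G_2:=\sum_x\mL_{Q_1}q_{2,x}
\]
converge absolutely in all decay norms, and $G$ can be differentiated termwise.

We claim that $\sH=\i\w(G)$. By \eqref{gauge}, $\w(G)=\w(G_1)$. Translating the $y$-th term to the origin gives
\[
\w(G_1)=\sum_y\w\big(\mL_{Q_2^y}\,\i\mI\mL_{Q_1^y}H_0\big),\qquad Q_j^y(z):=1_{z_j+y_j\ge0}-1_{y_j\ge0}.
\]
The function $Q_j^y$ depends on $y$ only through $y_j$, and $\sum_{y_j}Q_j^y(z)=z_j$. The claim now follows from \eqref{sigma2}.

Let $\delta_j:=\mL_{Q_j}-\mL_{q_j}$. By \eqref{gauge}, $\w\circ\delta_j=0$ on $\mA_\infty$ for every $s$. Differentiating gives $\w(\mL_{\dot q_j}A)=\dot\w(\delta_jA)$. Therefore
\[
\frac{\dd}{\dd s}\w(G)=\dot\w(G)+\sum_y\dot\w(\delta_2q_{1,y})-\sum_x\dot\w(\delta_1q_{2,x})=\dot\w(\Gamma),
\qquad \Gamma:=G_1-G_2-G .
\]
Since $\mL_{Q_1}$ and $\mL_{Q_2}$ commute, expanding the commutator gives $[\delta_1,\delta_2]A=[\Gamma,A]$. Hence $\w([\Gamma,A])=0$ for all $A\in\mA_\infty$, and
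\[
\dot\w(\Gamma)=\i\sum_x\w([K_x,\Gamma])=0 .
\]
Thus $\sH$ is constant on every segment, and hence on $\mP$. Put $m_1:=2\pi\sH$.

\subsection{The St\v reda formula and quantization}

Insert \eqref{Ksplit} into $\dot\w(n_0)$ and translate each term by $-x$:
\begin{align*}
\dot\w(n_0)&=\i\sum_x\w([k_0,n_{-x}])-\i\dot b\sum_xx_2\,\w\big([(X_1\OD)_0,n_{-x}]\big)\\
&=-\i\,\w(\mL_Nk_0)-\i\dot b\,\w\big(\mL_{X_2}(X_1\OD)_0\big)=-\dot b\,\sH .
\end{align*}
Here we used the gauge invariance of $k_0$ and \eqref{sigma2}. So $m_0:=\bar n+\sH b$ is constant on $\mP$.

Suppose now that $\mP$ meets the plane $\lambda=0$. We use the classical argument with rational fluxes, cf.\ \cite{Wan,CMM}. Being open, $\mP$ contains the points $(b,\mu,0)$ for some $\mu$ and all $b$ in an interval. By Section~\ref{ss:end}, the states at these points are Fermi states in a spectral gap. If $b=2\pi k/q$, then $P$ is periodic with a unit cell of $q$ sites, and $q\bar n$ is the constant rank of its Bloch fibers. Hence
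\[
qm_0-km_1\in\Z .
\]
Every interval contains two fractions $k/q$ and $k'/q'$ with $|kq'-k'q|=1$. The two resulting equations have determinant $\pm1$, so $m_0,m_1\in\Z$.\qed

\appendix

\section{Basic notions on fermionic lattice systems}\label{app:basic}

We use the maximum norm on $\Z^2$ and write $\langle x\rangle:=1+\|x\|$. For $Z\subset\Z^2$ put $Z^\rho:=\{x:\dist(x,Z)\le\rho\}$, $B_\rho(x):=\{x\}^\rho$ and $\La_\rho:=B_\rho(0)$. The algebra $\mA_Z$ is generated by the $a_{x,j}$ with $x\in Z$, and $n_x:=\sum_ja^*_{x,j}a_{x,j}$. Let $\E_Z$ be the trace-preserving conditional expectation onto $\mA_Z$. The algebra $\mA_\infty$ consists of those $A$ for which all norms
\[
\|A\|_{\nu,x}:=\|A\|+\sup_{k\ge0}(1+k)^\nu\|A-\E_{B_k(x)}A\|
\]
are finite. Local observables are dense in it.

A \emph{chain} is a family of even self-adjoint elements with $\|\Phi_x\|_{\nu,x}\le C_\nu\langle x\rangle^k$ for some $k$ and all $\nu$. It is \emph{bounded} if $k=0$. We put $\mL_\Phi A:=\sum_x[\Phi_x,A]$. Time-dependent chains have norm-continuous terms and obey these bounds uniformly. Bounded chains and super-polynomially decaying interactions define the same derivations, by telescoping with the maps $\E_{B_k(x)}$.

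We quote three facts from \cite{BTW}.
\begin{itemize}
\item \cite[Lemma 2.3]{BTW}: if $A$ or $B$ is even, then
\begin{equation}\label{comm}
\|[A,B]\|_{\nu,x}\le4^{\nu+m+3}\langle x-y\rangle^{-m}\|A\|_{\nu+m,y}\|B\|_{\nu+m,x}.
\end{equation}
\item \cite[Lemma 2.10]{BTW}: a bounded time-dependent chain generates a unique cocycle of automorphisms, its \emph{flow}, with $\partial_t\alpha_{s,t}=\alpha_{s,t}\,\i\mL_{\Phi(t)}$. It satisfies
\begin{equation}\label{dyn}
\|\alpha_{s,t}A\|_{\nu,x}\le C_\nu(1+|t-s|)^{m_\nu}\|A\|_{\nu,x},
\end{equation}
with constants depending only on the bounds for $\Phi$.
\item \cite[Corollary 3.4]{BTW}: a locally unique gapped ground state of a gauge-invariant Hamiltonian is gauge-invariant, and in particular even.
\end{itemize}
Summing \eqref{comm} shows that every chain satisfies
\begin{equation}\label{der}
\|\mL_\Phi A\|_{\nu,x}\le C\langle x\rangle^k\|A\|_{\nu+k+3,x}.
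\end{equation}
For $\rho=\dist(x,Z)/3>0$, the sets $Z^\rho$ and $B_\rho(x)$ are disjoint, and so
\begin{equation}\label{far}
\|[\Phi_x,O]\|\le2\|\Phi_x\|\,\|(1-\E_{Z^\rho})O\|+2\|(1-\E_{B_\rho(x)})\Phi_x\|\,\|O\|.
\end{equation}
Along a segment we have $\|\partial_s^jH_x\|_{\nu,x}\le C\langle x\rangle^j$ for $j\le2$, because $H_x=T^0_x\e^{\i bx_2\mL_{X_1}}H_0$. Duhamel's formula reads $\partial_s\tau_t=\int_0^t\tau_{t-u}\,\i\mL_{\dot H}\tau_u\,\dd u$. Together with \eqref{dyn}, \eqref{der} and the rapid decay of $w$ and $W$, it shows that $D_sA$ and $\mI_sA$ are twice differentiable in $s$. For each $\nu$ there is $\nu'$ with
\begin{equation}\label{smooth}
\|\partial_s^jD_sA\|_{\nu,x}+\|\partial_s^j\mI_sA\|_{\nu,x}\le C\langle x\rangle^j\|A\|_{\nu',x},\qquad j=0,1,2 .
\end{equation}

\section{A linear light cone: proof of Lemma \ref{lem:LR}}\label{app:LR}

On-site flows commute with all $\E_Z$, so on-site terms are removed by passing to the interaction picture. By rescaling time we assume $J=1$, and we may assume $C_{46}\ge1$. Flows of truncated chains converge strongly, so we may also assume that only finitely many $\Phi_x$ are non-zero. Below, $A$ is local and even or odd, commutators are graded, and $\kappa$ denotes constants depending only on $r$.

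\paragraph{Weighted seminorms.}
Each site carries $2r$ Majorana generators $\gamma$, with $\gamma^2=1$. Let $\sigma_\gamma$ be the automorphism that changes the sign of $\gamma$ and fixes the other generators. Put
\[
c_y(A):=\max_{\gamma\text{ at }y}\|\sigma_\gamma A-A\|=\max_{\gamma\text{ at }y}\|[\gamma,A]\|.
\]
The map $\E_Z$ is the product of the contractions $(1+\sigma_\gamma)/2$ over all $\gamma$ outside $Z$. Hence, for even or odd $O\in\mA_X$,
\begin{equation}\label{B1}
\|A-\E_ZA\|\le r\sum_{y\notin Z}c_y(A),\qquad \|[O,A]\|\le2r\|O\|\sum_{x\in X}c_x(A).
\end{equation}
Let $a_k:=2^{-k}$. For a $1$-Lipschitz function $f$ on $\Z^2$ put $M_k(A):=\sum_y\e^{a_kf(y)}c_y(A)$. If $O^y\in\mA_{B_m(y)}$ are even or odd with $\|O^y\|\le1$, then \eqref{B1} gives
\begin{equation}\label{B2}
\sum_y\e^{a_kf(y)}\|[O^y,A]\|\le2r(2m+1)^2\e^{a_km}M_k(A).
\end{equation}

\paragraph{Induction on the range.}
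Let $\Phi^0:=0$ and $\Phi^k_x:=\E_{B_{2^k}(x)}\Phi_x$ for $k\ge1$, with flows $\alpha^k$. The terms of $\Psi^k:=\Phi^k-\Phi^{k-1}$ have norm at most $\varepsilon_k:=\inf_\nu2^\nu C_\nu2^{-\nu k}$. We claim that for all $f,A,s,t$,
\begin{equation}\label{B3}
M_k(\alpha^k_{s,t}A)\le G_k\,\e^{a_k\vv_k|t-s|}M_k(A),\qquad 1\le G_k\le\kappa2^{40k},\quad \vv_k\le\kappa C_{46}.
\end{equation}
For $k=0$ take $G_0=1$ and $\vv_0=0$.

Assume the inequality for $k-1$, and let $\gamma$ be a generator at $y$. Write $\alpha^{k-1}_{s,t}\gamma=\sum_{m\ge0}\gamma_m$, where $\gamma_m:=(\E_{B_m(y)}-\E_{B_{m-1}(y)})\alpha^{k-1}_{s,t}\gamma$ and the second expectation is omitted for $m=0$. Taking $f=\|\cdot-y\|$ and using \eqref{B1}, we get
\[
\|\gamma_m\|\le2\min\big\{1,\;rG_{k-1}\e^{a_{k-1}(\vv_{k-1}|t-s|-m)}\big\}.
\]
Now use $\min\{1,z\}\le z^\theta$ with $\theta=(1+2^{-k})/2\le3/4$. With $\vv':=(1+2^{-k})\vv_{k-1}$ this gives
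\begin{equation}\label{B4}
\sum_m(1+m)^4\e^{a_km}\sup_{y,\gamma}\|\gamma_m\|
\le\kappa G_{k-1}^{3/4}\e^{a_k\vv'|t-s|}\sum_m(1+m)^4\e^{-4^{-k}m}
\le\kappa2^{10k}G_{k-1}^{3/4}\e^{a_k\vv'|t-s|}.
\end{equation}
Since $\|[\gamma,\alpha^k_{s,t}A]\|=\|[\alpha^k_{t,s}\gamma,A]\|$, Duhamel's formula yields
\[
\|[\gamma,\alpha^k_{s,t}A]\|\le\|[\alpha^{k-1}_{t,s}\gamma,A]\|
+\Big|\int_s^t\big\|[\mL_{\Psi^k(u)}\alpha^{k-1}_{u,s}\gamma,\;\alpha^k_{u,t}A]\big\|\,\dd u\Big|.
\]
The operator $\mL_{\Psi^k}\gamma_m$ is supported in $B_{m+2^{k+1}}(y)$, and its norm is at most $\kappa\varepsilon_k4^k(1+m)^2\|\gamma_m\|$. Multiply the last inequality by $\e^{a_kf(y)}$, sum over $y$ and $\gamma$, and use \eqref{B2} and \eqref{B4}. With $G_k:=\kappa2^{10k}G_{k-1}^{3/4}$ we obtain
\[
M_k(\alpha^k_{s,t}A)\le G_k\e^{a_k\vv'|t-s|}M_k(A)
+\kappa2^{4k}\varepsilon_kG_k\Big|\int_s^t\e^{a_k\vv'|u-s|}M_k(\alpha^k_{u,t}A)\,\dd u\Big|.
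\]
All quantities are finite, since $\alpha^k$ acts in a finite region. Gr\"onwall's lemma gives the inequality in \eqref{B3} with
\[
\vv_k=(1+2^{-k})\vv_{k-1}+\kappa2^{5k}\varepsilon_kG_k .
\]
The recursion for $G_k$ gives $G_k\le\kappa2^{40k}$. The last summand is then at most $\kappa C_{46}2^{-k}$, so $\vv_k\le\kappa C_{46}$. This proves \eqref{B3}.

\paragraph{Removing the truncation.}
Let $\vv:=\max\{1,2\sup_k\vv_k\}$. We may assume $\rho\ge4$, and we choose $k$ with $\sqrt\rho\le2^k<2\sqrt\rho$. For $A\in\mA_Z$ take $f=\dist(\cdot,Z)$, so that $M_k(A)\le2|Z|\|A\|$. For $u$ between $s$ and $t$, \eqref{B3} gives
\[
\sum_{y\notin Z^\rho}c_y(\alpha^k_{u,t}A)\le2|Z|\|A\|\,G_k\e^{-a_k\rho/2}=|Z|\|A\|\,\mO(\rho^{-\infty}).
\]
By \eqref{B1}, this is the asserted bound for $\alpha^k$. It also shows that $\sum_yc_y(\alpha^k_{u,t}A)\le C\rho^2|Z|\|A\|$. Since $|t-s|\le\rho$, Duhamel's formula and \eqref{B1} finally give
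\[
\|\alpha_{s,t}A-\alpha^k_{s,t}A\|\le C\rho^3|Z|\|A\|\sum_{j>k}4^j\varepsilon_j=|Z|\|A\|\,\mO(\rho^{-\infty}).
\]
This completes the proof.\qed

\end{document}
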